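\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Obstructions to doubly slicing knots from finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taehee Kim defined a bi-filtration of the monoid of knots whose terms
all contain the doubly slice knots, and proved that it is nontrivial at
every level. We give an elementary proof of his theorem, including the
existence of ribbon examples. The only invariant used is the ordinary
signature of a finite cover of a 4-manifold. Homology modulo 3 takes
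the place of higher-order Blanchfield forms, and the Cheeger--Gromov
bound is replaced by the fact that a closed 3-manifold has finitely
many covers of a given degree.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds in this paper are topological and oriented, and embeddings
are locally flat. A knot in $S^3$ is \emph{doubly slice} if it is the
equatorial cross-section of an unknotted 2-sphere in $S^4$. By Sumners
\cite{Su}, such a knot is \emph{algebraically doubly slice}: it has a
Seifert matrix
$\left(\begin{smallmatrix}0&*\\ *&0\end{smallmatrix}\right)$ with
blocks of equal size. Gilmer and Livingston \cite{GL} used signatures
of finite covers to show that the converse fails, even for slice knots.

Cochran, Orr and Teichner \cite{COT1} filtered the knot concordance
group by means of \emph{$(n)$-solutions}, 4-manifolds that approximate
a slice disk exterior. Kim \cite{K} adapted their idea to double
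slicing. He called a knot \emph{$(m,n)$-solvable} if an $(m)$-solution
and an $(n)$-solution for it can be chosen whose union has fundamental
group $\Z$, and \emph{doubly $(m)$-solvable} if it is $(m,m)$-solvable.
A doubly slice knot has these properties for all $m$ and $n$. We give a
new proof of his main theorem.

\begin{thm}[{Kim \cite[Theorem 1.1]{K}}]\label{thm:main}
Let $m$, $k$ and $\ell$ be positive integers.
\begin{enumerate}
\item Some algebraically doubly slice ribbon knot is doubly
$(m)$-solvable and is not doubly $(m.5)$-solvable.
\item Some algebraically doubly slice knot is $(k,\ell)$-solvable and
is neither $(k.5,\ell)$-solvable nor $(k,\ell.5)$-solvable.
\end{enumerate}
\end{thm}

\noindent Kim states the theorem for $m,k,\ell\ge2$ and treats the
lowest level separately. The proof below covers all levels at once.

Kim's proof rests on the work of Cochran and Teichner \cite{CT}. It
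needs Blanchfield forms over noncommutative rings, algebraic solutions
and special pairs, the vanishing theorem for von Neumann
$\rho$-invariants \cite{COT1}, and the universal bound of Cheeger and
Gromov \cite{ChG}. Cha and Kim \cite{CK} later found infinitely many
independent examples at each level, using iterated satellites and the
amenable $L^2$-signature theorem. We do not reprove that refinement.
$L^2$-signatures are also the tool in the recent work \cite{KK} on
double slice genera.

Our proof uses none of these results. Beyond standard algebraic
topology and knot theory, it uses three classical facts, stated as
(F1)--(F3) in Section~\ref{sec:basic}. The point is that when two
solutions have a union with fundamental group $\Z$, the Alexander
module of the knot maps \emph{onto} that of each solution. This
controls the homology of every finite regular cover of a solution whose
deck group has a 3-group as its commutator subgroup. Such covers detect
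curves deep in the derived series, and the degree needed is bounded
independently of the solution. So only finitely many covers of one
fixed 3-manifold have to be considered.

The outline follows \cite{CT} and \cite{K}. One ties a knot of large
signature into a seed knot along iterated commutators, and uses a
splitting of the Alexander module to decide which of the two solutions
to obstruct. Surjectivity on first homology was used to control finite
covers at the metabelian level in \cite{CG} and \cite{GL}. The closest
precedents for our method at higher levels are two. Cha \cite{C}
obstructed solvability of links by intersection form defects of towers
of $p$-covers, and Cochran and Harvey \cite{CH} extended Stallings'
theorem \cite{St} to the derived $p$-series. Since every $p$-group
quotient of a knot group is cyclic, we start the tower at the infinite
cyclic cover. Representations of this kind were studied by Friedl and
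Powell \cite{FP}.

Section~\ref{sec:basic} contains the definitions and the splitting of
the Alexander module. Section~\ref{sec:genetic} describes how
4-manifolds are passed between a knot and its genetic modification. The
obstruction is established in Section~\ref{sec:not}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\medskip
{\bf Notation.} We write $E_K$ for the exterior of a knot $K$ and $M_K$
for its zero surgery. \emph{Homology has coefficients in the field $\F$
unless others are shown}, while $b_i$ denotes a rational Betti number.
The derived series is indexed so that $G^{(0)}=G$, and
$[x,y]=xyx^{-1}y^{-1}$. The cover of $X$ corresponding to
$\pi_1(X)^{(n)}$ is $X^{(n)}$. If $H_1(X;\Z)\cong\Z$, then $X^{(1)}$ is
the infinite cyclic cover, and $H_*(X^{(1)})=H_*(X;\Lambda)$ is a
module over the principal ideal domain $\Lambda=\F[t,t^{-1}]$. In this
case we put $A(X)=H_1(X^{(1)})$.

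\section{$(m,n)$-solutions and their basic properties}
\label{sec:basic}

For a 4-manifold $W$, let $\lambda_n$ and $\mu_n$ be the equivariant
intersection and self-intersection forms on $H_2(W^{(n)};\Z)$.

\begin{definition}[\cite{COT1}]\label{def:solution}
Let $n\ge0$ be an integer. A compact connected spin 4-manifold $W$ with
$\partial W=M_K$ is an \emph{$(n)$-solution} for $K$ if
$H_1(M_K;\Z)\to H_1(W;\Z)$ is an isomorphism and there are classes
$e_1,\dots,e_r,d_1,\dots,d_r\in H_2(W^{(n)};\Z)$ with the following
properties. They project to a basis of $H_2(W;\Z)$, the forms
$\lambda_n,\mu_n$ vanish on the span of the $e_i$ and on the span of
the $d_i$, and $\lambda_n(e_i,d_j)=\delta_{ij}$. If moreover the $e_i$
lift to classes in $H_2(W^{(n+1)};\Z)$ on whose span
$\lambda_{n+1},\mu_{n+1}$ vanish, then $W$ is an
\emph{$(n.5)$-solution}.
\end{definition}

An $(h)$-solution is an $(h')$-solution for all half-integers
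$0\le h'\le h$. It has signature $\sigma(W)=0$, and $\chi(W)=2r$
because $b_1(W)=1$ and $b_3(W)=0$. Some versions of the definition omit
the vanishing condition on the $d_i$. The solutions we construct
satisfy it and our obstruction does not use it, so either version may
be adopted.

\begin{definition}[\cite{K}]
An \emph{$(m,n)$-solution} for $K$ is a pair $(W_1,W_2)$ consisting of
an $(m)$-solution and an $(n)$-solution with
$\pi_1(W_1\cup_{M_K}W_2)\cong\Z$.
\end{definition}

We call either member of a $(1,1)$-solution a \emph{side} for $K$. The
first part of the next lemma is a mod 3 counterpart of
\cite[Proposition 2.10]{K}.

\begin{lem}\label{lem:split}
Let $(W_1,W_2)$ be a $(1,1)$-solution for $K$, and let $W$ be $W_1$ or
$W_2$.
\begin{enumerate}
\item The map $A(M_K)\to A(W_1)\oplus A(W_2)$ is an isomorphism, and
$\dim A(W)=\frac12\dim A(M_K)$.
\item If $W$ is an $(n)$-solution, $n\ge1$, then
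$H_2(W^{(n)})\to H_2(W^{(1)})$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=M_K$. The space $A(M)$ is finite dimensional because
$\Delta_K(1)=\pm1$. The infinite cyclic cover of $W_1\cup W_2$ is
simply connected, so the map in (1) is onto by the Mayer--Vietoris
sequence. Hence $H_i(W,M;\Lambda)=0$ for $i\le1$. By duality and
universal coefficients, $H_3(W;\Lambda)=0$ and $H=H_2(W;\Lambda)$ is
free. Its rank is $\chi(W)=2r$, since $H_0(W;\Lambda)$ and $A(W)$ are
torsion.

The images in $H$ of the classes $e_i,d_i$ have the invertible
intersection matrix
$\left(\begin{smallmatrix}0&I\\ I&*\end{smallmatrix}\right)$. They
therefore form a basis of $H$, which proves (2), and the composite
\[
H\longrightarrow H_2(W,M;\Lambda)\cong H^2(W;\Lambda)
\longrightarrow\Hom_\Lambda(H,\Lambda)
\]
is bijective. So the cokernel of the first arrow and the kernel of the
last have equal dimension. The former is the kernel of $A(M)\to A(W)$.
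The latter is $\Ext_\Lambda(A(W),\Lambda)$, which has the dimension of
$A(W)$. Thus $\dim A(M)=2\dim A(W)$, and the surjection in (1) is an
isomorphism.
\end{proof}

Let $X$ be a compact connected 4-manifold with connected boundary, and
let $\phi\colon\pi_1(X)\to\G$ be a homomorphism to a finite group. It
induces a possibly disconnected cover $\wt X$ of degree $|\G|$. The
\emph{signature defect} is
\[
\rho(X,\phi)=\frac{\sigma(\wt X)}{|\G|}-\sigma(X).
\]
We use the following classical facts.

\begin{itemize}
\item[(F1)] The number $\rho(X,\phi)$ depends only on $\partial X$ and
the restriction of $\phi$ to $\pi_1(\partial X)$. This follows by
gluing two choices of $X$ together, since the signature is additive
(Novikov) and is multiplicative in finite covers of closed manifolds
(see \cite{Sc} for the topological category).
\item[(F2)] A knot $J$ with Arf invariant zero has a $(0)$-solution $V$
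with $\pi_1(V)\cong\Z$ \cite[Remark 1.3]{COT1}.
\item[(F3)] For such a $V$, if the image of $\phi$ has order $q$, then
$\rho(V,\phi)=\frac1q\sum_{\omega^q=1}\sigma_J(\omega)$, where
$\sigma_J$ is the Levine--Tristram signature function
\cite[Lemma 3.1]{CG}.
\end{itemize}

\section{Genetic modification}\label{sec:genetic}

For an even integer $s>0$, let $J=J_s$ be the connected sum of $s$
left-handed trefoils. Its Arf invariant is zero, so we may fix $V$ as
in (F2). The signature $\sigma_J(\omega)$ is $2s$ for
$\operatorname{Re}\omega<\frac12$ and $0$ for
$\operatorname{Re}\omega>\frac12$. If the image of
$\phi\colon\pi_1(V)\to\G$ is a nontrivial 3-group, two thirds of the
roots of unity in (F3) are of the first kind and the rest are of the
second, so
\begin{equation}\label{eq:V}
\rho(V,\phi)=4s/3.
\end{equation}
If $\phi$ is trivial, then $\rho(V,\phi)=0$.

Let $R$ be a knot with Seifert surface $F$, and let
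$\eta\subset S^3\setminus F$ be a link which is trivial in $S^3$.
Replace a tubular neighborhood of each component $\eta_i$ by a copy
$E_i$ of the oriented manifold $E_J$, matching the longitude of $J$
with the meridian of $\eta_i$ and the meridian of $J$ with the
longitude of $\eta_i$. The result is again $S^3$, and $R$ becomes a
knot $K=R(J,\eta)$, its \emph{genetic modification} \cite{COT2}.
Linking numbers away from $\eta$ do not change, so $F$ becomes a
Seifert surface for $K$ with the same Seifert matrix. Let $M_0$ be the
exterior of $\eta$ in $M_R$, so that $M_K=M_0\cup\bigcup E_i$.

Take one copy $V_i$ of $V$ for each $\eta_i$, with
$\partial V_i=E_i\cup(S^1\times D^2)$. As in \cite{COT2,CT}, these can
be attached in two ways.
\begin{itemize}
\item If $\partial U=M_R$, glue each $V_i$ to $U$ by identifying
$S^1\times D^2$ with the tubular neighborhood of $\eta_i$. This gives
$U^+$, with $\partial U^+=M_K$.
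\item If $\partial W=M_K$, glue each $-V_i$ to $W$ along $E_i$. This
gives $W^-$, with $\partial W^-=M_R$.
\end{itemize}
In both cases $\eta_i$ generates $\pi_1(V_i)$. We compute homology by
the following consequence of the Mayer--Vietoris sequence, valid for
any coefficients.
\begin{itemize}
\item[(MV)] If $H_2(X\cap Y)=0$ and $H_j(X\cap Y)\to H_j(Y)$ is
bijective for $j=0,1$, then $H_1(X\cup Y)\cong H_1(X)$ and
$H_2(X\cup Y)\cong H_2(X)\oplus H_2(Y)$.
\end{itemize}
The first proposition is the case we need of
\cite[Proposition 3.2]{K}.

\begin{prop}\label{prop:plus}
Let $U_1,U_2$ be slice disk exteriors for $R$ with
$\pi_1(U_1\cup_{M_R}U_2)\cong\Z$. If every $\eta_i$ lies in
$\pi_1(U_1)^{(k)}$ and in $\pi_1(U_2)^{(\ell)}$, then $(U_1^+,U_2^+)$
is a $(k,\ell)$-solution for $K$.
\end{prop}

\begin{proof}
Van Kampen's theorem gives $\pi_1(U_j^+)=\pi_1(U_j)$, so
$H_1(U_j^+;\Z)\cong\Z$ is generated by a meridian of $K$. By (MV),
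$H_2(U_j^+;\Z)=\bigoplus_iH_2(V_i;\Z)$. The intersection form is even
and the first homology is torsion free, so $U_j^+$ is spin. The
preimage of $\bigcup V_i$ in $(U_1^+)^{(k)}$ is a disjoint union of
copies of $V$. Hence the classes that make the $V_i$ into
$(0)$-solutions lift to classes that make $U_1^+$ a $(k)$-solution.
Likewise $U_2^+$ is an $(\ell)$-solution.

Since $M_0\subset M_K$, the group $\pi_1(U_1^+\cup_{M_K}U_2^+)$ is a
quotient of the push-out $\pi_1(U_1)*_{\pi_1(M_0)}\pi_1(U_2)$. This
push-out is $\Z$, because $\pi_1(M_0)\to\pi_1(M_R)$ is onto. The
quotient has abelianization $\Z$, so it is $\Z$.
\end{proof}

\begin{prop}\label{prop:minus}
Let $W$ be a side for $K$, and put $Z=W^-$.
\begin{enumerate}
\item The inclusion $W\subset Z$ is onto on $\pi_1$ and induces
isomorphisms $H_1(W;\Z)\cong H_1(Z;\Z)$ and $A(W)\cong A(Z)$.
\item If $W$ is an $(n)$-solution, $n\ge1$, then
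$H_2(Z^{(n)})\to H_2(Z^{(1)})$ is onto.
\item Let $\phi\colon\pi_1(Z)\to\G$ be a homomorphism to a finite group
such that the order of each $\phi(\eta_i)$ is a power of $3$. If $\nu$
of the $\phi(\eta_i)$ are nontrivial, then
$\rho(Z,\phi)=\rho(W,\phi)-4s\nu/3$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\pi_1(E_i)\to\pi_1(V_i)$ are onto, and hence so is
$\pi_1(W)\to\pi_1(Z)$. We can apply (MV) to $Z=W\cup\bigcup(-V_i)$. We
can also apply it to $Z^{(1)}$, because the $\eta_i$ are
null-homologous and so the $V_i$ lift homeomorphically. This proves
(1). It also shows that $H_2(Z^{(1)})$ is spanned by $H_2(W^{(1)})$ and
by classes in lifts of the $V_i$. The former come from $W^{(n)}$ by
Lemma~\ref{lem:split}(2). The latter are spherical because
$\pi_1(V)\cong\Z$. Both kinds therefore come from $Z^{(n)}$, which
proves (2).

In (3), each component of the preimage of $(V_i,E_i)$ in $\wt Z$ is a
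cyclic cover of $(V,E_J)$ of odd degree. Such a cover of $E_J$ is a
rational homology circle, since all roots of $\Delta_J$ are primitive
sixth roots of unity. The cover of $V$ has fundamental group $\Z$,
generated by a loop in the cover of $E_J$. So (MV) applies to $\wt Z$
with rational coefficients. The resulting splittings of $H_2(Z;\Q)$ and
$H_2(\wt Z;\Q)$ are orthogonal, whence
$\rho(Z,\phi)=\rho(W,\phi)-\sum_i\rho(V_i,\phi)$. Now use
\eqref{eq:V}.
\end{proof}

\section{Sides that are not $(n.5)$-solutions}\label{sec:not}

The goal of this section is Proposition~\ref{prop:key}. We shall find a
$\phi$ for which $\nu\ge1$ in Proposition~\ref{prop:minus}(3), while
both signature defects are bounded independently of $s$. The tool is
the following standard property of $p$-covers; compare \cite{CH}.

\begin{lem}\label{lem:p}
Let $\wt X\to X$ be a regular cover whose group $P$ is a finite
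$3$-group, and let $\wt Y$ be the preimage of a possibly empty subspace
$Y\subset X$.
\begin{enumerate}
\item $\dim H_i(\wt X,\wt Y)\le|P|\dim H_i(X,Y)$ for all $i$.
\item A $P$-invariant subspace of $H_2(\wt X,\wt Y)$ which maps onto
$H_2(X,Y)$ is the whole of $H_2(\wt X,\wt Y)$.
\item Let $X$ be a compact manifold and $Y=\partial X$. If
$z_1,\dots,z_a\in H_2(\wt X,\wt Y;\Z)$ have linearly independent images
in $H_2(X,Y)$, then their $P$-translates span a subspace of
$H_2(\wt X,\wt Y;\Q)$ of dimension at least
$|P|\,(a-\dim H_3(X,Y))$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\F[P]$ has a composition series with $|P|$ factors, all
trivial. So a complex $C$ of free $\F[P]$-modules has a filtration with
$|P|$ quotients, each isomorphic to $\bar C=C\otimes_{\F[P]}\F$. Hence
\begin{equation}\label{eq:p}
\dim H_i(C)\le|P|\dim H_i(\bar C).
\end{equation}
For the singular complex of $(\wt X,\wt Y)$ this is (1).

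For (2), represent each class of the subspace by a cycle, and enlarge
the singular complex by a free generator of degree 3 with that cycle as
boundary. The new complex $C$ has $H_2(\bar C)=0$. By \eqref{eq:p},
$H_2(C)=0$, which is the assertion.

For (3), enlarge the integral singular complex in the same way by $a$
free $\Z[P]$-generators that kill the $z_j$. Call the result $D$ and
put $C=D\otimes\F$. The independence hypothesis gives
$H_3(\bar C)=H_3(X,Y)$. The space $H_3(D\otimes\Q)$ maps onto the space
of rational linear relations among the $a|P|$ translates. As $D$ has
finitely generated homology, the dimension of $H_3(D\otimes\Q)$ is at
most $\dim H_3(C)$, which by \eqref{eq:p} is at most
$|P|\dim H_3(X,Y)$.
\end{proof}

For a group $G$, put $G_0=G$ and $G_{j+1}=[G_j,G_j]\,G_j^3$. These
subgroups are characteristic, $G^{(j)}\subset G_j$, and
$G_j/G_{j+1}=H_1(G_j)$. Define words $u_j=u_j(x,y)$ and $v_j=v_j(x,y)$
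by
\[
u_0=x,\qquad v_0=y,\qquad u_{j+1}=[u_j,v_j],\qquad
v_{j+1}=u_j[u_j,v_j]u_j^{-1}.
\]
If $x,y\in G$, then $u_j,v_j\in G^{(j)}$. The next lemma is a variant
of the main theorem of \cite{CH}. We prove it directly, for a group $G$
that need not be finitely generated.

\begin{lem}\label{lem:survive}
Let $n\ge1$. Let $Z$ be a connected $4$-manifold with
$H_1(Z;\Z)\cong\Z$ and $\dim A(Z)=3$, such that
$H_2(Z^{(n)})\to H_2(Z^{(1)})$ is onto. Put $G=\pi_1(Z)^{(1)}$.
\begin{enumerate}
\item $G/G_n$ is a finite $3$-group whose order is bounded in terms of
$n$ alone.
\item If $x,y\in G$ are linearly independent in $A(Z)$, then
$u_{n-1}(x,y)\notin G_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_j$ be the cover of $Z$ corresponding to $G_j$, so that
$X_0=Z^{(1)}$. If $G/G_j$ is a finite 3-group, Lemma~\ref{lem:p}(1)
gives $\dim G_j/G_{j+1}=\dim H_1(X_j)\le3\,|G/G_j|$. Part (1) follows
by induction.

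For $j\le n-1$ we have $\pi_1(Z)^{(n)}=G^{(n-1)}\subset G_j$, so
$Z^{(n)}$ covers $X_j$. The image of $H_2(Z^{(n)})$ in $H_2(X_j)$ is
invariant under $G/G_j$ and maps onto $H_2(X_0)$. By
Lemma~\ref{lem:p}(2) it is all of $H_2(X_j)$. In particular
$H_2(X_{j+1})\to H_2(X_j)$ is onto for $j\le n-2$.

We show by induction that $u_j$ and $v_j$ are independent in $H_1(X_j)$
for $j\le n-1$. The case $j=0$ is the hypothesis, and the case $j=n-1$
gives (2). Assume the statement for some $j\le n-2$, and let
$Y\subset X_j$ be a wedge of two circles representing $u_j$ and $v_j$.
Let $\wt Y$ be its preimage in $X_{j+1}$. Since $H_1(Y)\to H_1(X_j)$ is
injective, the composite
\[
H_2(X_{j+1})\longrightarrow H_2(X_j)\longrightarrow H_2(X_j,Y)
\]
is onto. By Lemma~\ref{lem:p}(2), $H_2(X_{j+1})\to H_2(X_{j+1},\wt Y)$
is onto, and so $H_1(\wt Y)\to H_1(X_{j+1})$ is injective. The
component of $\wt Y$ through the base point is the Cayley graph of
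$\F^2$, a $3\times3$ grid on a torus. In its homology, $u_{j+1}$ and
$v_{j+1}$ are the boundaries of two adjacent squares, and these are
independent.
\end{proof}

\begin{lem}\label{lem:bound}
Let $K$ be a knot with $\dim A(M_K)=6$. Let $W$ be a side for $K$ which
is an $(n.5)$-solution, $n\ge1$. Let $\phi$ map $\pi_1(W)$ onto a
finite group $\G$ such that $P=\G^{(1)}$ is a $3$-group and
$\G^{(n+1)}=1$. Then $|\rho(W,\phi)|\le12$.
\end{lem}

\begin{proof}
The group $\G/P$ is cyclic, say of order $N$, and $\wt W$ is a
$P$-cover of the $N$-fold cyclic cover $W'$ of $W$. By
Lemma~\ref{lem:split}(1), $\dim H_1(W^{(1)})=3$ and
$H_1(W^{(1)},\partial W^{(1)})=0$. The Wang sequence
$H_1(W^{(1)})\to H_1(W')\to H_0(W^{(1)})$, its relative version, and
duality give
\[
\dim H_3(W',\partial W')=\dim H_1(W')\le4,\qquad
\dim H_3(W')=\dim H_1(W',\partial W')=0.
\]
By Lemma~\ref{lem:p}(1), $b_1(\wt W)\le4|P|$ and $b_3(\wt W)=0$. Since
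$\chi(\wt W)=2r|\G|$, we get
\[
b_2(\wt W)\le2r|\G|+4|P|.
\]

As $\G^{(n+1)}=1$, the lifts of the $e_i$ to $W^{(n+1)}$ project to
$\wt W$. Their $\G$-translates span a subspace $L\subset H_2(\wt W;\Q)$
on which the intersection form vanishes. The $rN$ classes $t^je_i$,
$0\le j<N$, are independent in $H_2(W',\partial W')$, because the
classes $t^jd_i$ are dual to them. By Lemma~\ref{lem:p}(3), the image
of $L$ in $H_2(\wt W,\partial\wt W;\Q)$ has dimension at least
$r|\G|-4|P|$. The kernel of
$H_2(\wt W;\Q)\to H_2(\wt W,\partial\wt W;\Q)$ is the radical of the
intersection form. So the nonsingular quotient of this form has an
isotropic subspace of at least that dimension, and
\[
|\sigma(\wt W)|\le b_2(\wt W)-2\bigl(r|\G|-4|P|\bigr)\le12|P|.
\]
Since $\sigma(W)=0$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:key}
Let $R$ be a knot with $\dim A(M_R)=6$, and let $n\ge1$. There is a
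constant $c(R,n)$ with the following property. Let $K=R(J_s,\eta)$ be
as in Section~\ref{sec:genetic}, with $s>c(R,n)$, and let $W$ be a side
for $K$. Suppose that some component of $\eta$ represents
$u_{n-1}(x,y)$, where $x,y\in\pi_1(M_R)^{(1)}$ are linearly independent
in $A(W^-)$. Then $W$ is not an $(n.5)$-solution.
\end{prop}

\begin{proof}
Assuming that $W$ is an $(n.5)$-solution, we bound $s$ in terms of $R$
and $n$. Since $K$ and $R$ share a Seifert matrix, $\dim A(M_K)=6$. By
Lemma~\ref{lem:split} and Proposition~\ref{prop:minus},
Lemma~\ref{lem:survive} applies to $Z=W^-$. Put $G=\pi_1(Z)^{(1)}$ and
$P=G/G_n$. Then $\pi_1(Z)/G_n\cong P\rtimes\Z$. Let $N$ be the order of
the automorphism by which the generator of $\Z$ acts on $P$, and
consider the quotient map
\[
\phi\colon\pi_1(Z)\longrightarrow\G=P\rtimes\Z/N .
\]

By Lemma~\ref{lem:survive}(1), $|\G|\le|P|\cdot|P|!$ is bounded in
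terms of $n$. There are finitely many groups of bounded order, and
$\pi_1(M_R)$ has finitely many homomorphisms to each. As
$\partial Z=M_R$, fact (F1) gives $|\rho(Z,\phi)|\le c_0$ for a
constant $c_0$ depending only on $R$ and $n$.

We have $\G^{(1)}=\phi(G)=P$ and $\G^{(n+1)}=P^{(n)}=1$, and $\phi$
maps $\pi_1(W)$ onto $\G$. So $|\rho(W,\phi)|\le12$ by
Lemma~\ref{lem:bound}. Every $\phi(\eta_i)$ lies in $P$, and at least
one is nontrivial by Lemma~\ref{lem:survive}(2).
Proposition~\ref{prop:minus}(3) now gives $4s/3\le c_0+12$. We may take
$c(R,n)=c_0+12$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

We first choose the seed knot. The pretzel knot $P(3,-3,3)=9_{46}$
bounds a disk with two bands, each unknotted and untwisted, with
Seifert matrix
$\left(\begin{smallmatrix}0&1\\ 2&0\end{smallmatrix}\right)$. Let $R$
be the connected sum of three copies of this knot, and let $F$ be the
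boundary connected sum of the three surfaces. For $i=1,2,3$, let
$\alpha_i$ and $\beta_i$ be small circles in $S^3\setminus F$ around
the first and the second band of the $i$th summand. We refer to these
bands as the $\alpha$-bands and the $\beta$-bands. The Seifert matrix
$S$ of $F$ satisfies
\[
S=\begin{pmatrix}0&I\\ 2I&0\end{pmatrix},\qquad
tS-S^T\equiv(t+1)\begin{pmatrix}0&I\\ -I&0\end{pmatrix}\pmod 3 .
\]
So $t$ acts on $A(M_R)$ as $-1$, and lifts of the six curves
$\alpha_i,\beta_i$ form an $\F$-basis of $A(M_R)$. The choice of lifts
affects only signs. Every knot $K=R(J,\eta)$ with
$\eta\subset S^3\setminus F$ also has Seifert matrix $S$. Hence $K$ is
algebraically doubly slice, and the same six curves, taken close to $F$
so that they lie in $M_0$, give a basis of $A(M_K)$.

\begin{lem}\label{lem:seed}
The knot $R$ has slice disk exteriors $U_\alpha$ and $U_\beta$ such
that the $\alpha_i$ are null-homotopic in $U_\alpha$, the $\beta_i$ are
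null-homotopic in $U_\beta$, and
$\pi_1(U_\alpha\cup_{M_R}U_\beta)\cong\Z$.
\end{lem}

\begin{proof}
Cutting the three $\alpha$-bands turns $R$ into a trivial link of four
components. This defines a ribbon disk, whose exterior we call
$U_\alpha$. After the cuts each $\alpha_i$ bounds a disk missing the
link, so it is null-homotopic in $U_\alpha$. Define $U_\beta$ likewise.

A knot group maps onto the group of any ribbon disk exterior. So
$\pi_1(U_\alpha\cup U_\beta)$ is a quotient of $\pi_1(E_R)$ in which
all $\alpha_i$ and $\beta_i$ die. These curves normally generate
$\pi_1(S^3\setminus F)$, because attaching 2-handles along them to the
exterior of $F$ gives a ball. As $\pi_1(E_R)$ is generated by a
meridian and the image of $\pi_1(S^3\setminus F)$, the quotient is
cyclic. Its abelianization is $\Z$.
\end{proof}

\begin{lem}\label{lem:pigeon}
Let $(W_1,W_2)$ be a $(1,1)$-solution for $K=R(J,\eta)$. After
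interchanging $W_1$ and $W_2$ if necessary, two of the $\alpha_i$ are
independent in $A(W_1^-)$ and two of the $\beta_i$ are independent in
$A(W_2^-)$.
\end{lem}

\begin{proof}
Let $p_j$ and $q_j$ be the dimensions of the spans of the $\alpha_i$
and of the $\beta_i$ in $A(W_j)\cong A(W_j^-)$.
Lemma~\ref{lem:split}(1) gives
\[
p_1+p_2\ge3,\qquad q_1+q_2\ge3,\qquad p_1+q_1\ge3,\qquad p_2+q_2\ge3 .
\]
If $p_1\ge2$ and $q_2\ge2$, we are done. Otherwise $p_1\le1$ or
$q_2\le1$, and in either case $p_2\ge2$ and $q_1\ge2$.
\end{proof}

Next we choose the links. Join the three small disks bounded by the
$\alpha_i$ by two arcs missing $F$, and thicken the result to a ball
$B_\alpha$. It meets $F$ in one short piece of each $\alpha$-band. Base
the $\alpha_i$ in $B_\alpha\setminus F$. For $n\ge1$, let
$L_\alpha(n)\subset B_\alpha\setminus F$ be a link whose three
components represent
\[
u_{n-1}(\alpha_1,\alpha_2),\qquad u_{n-1}(\alpha_1,\alpha_3),\qquad
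u_{n-1}(\alpha_2,\alpha_3).
\]
We make it a trivial link in $B_\alpha$ by crossing changes. The arcs
guiding these changes can be moved off the bands, so the homotopy
classes in $B_\alpha\setminus F$ are preserved. Define $L_\beta(n)$ in
the same way, in a ball $B_\beta$ disjoint from $B_\alpha$. Since
$\alpha_i,\beta_i\in\pi_1(M_R)^{(1)}$, all components of $L_\alpha(n)$
and $L_\beta(n)$ lie in $\pi_1(M_R)^{(n)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take an even $s>c(R,m)$ and put $K=R(J_s,L_\alpha(m))$. We have seen
that $K$ is algebraically doubly slice. It is doubly $(m)$-solvable by
Lemma~\ref{lem:seed} and Proposition~\ref{prop:plus}.

The modification replaces $B_\alpha$ by another ball and leaves the
outside unchanged. Cut the three $\alpha$-bands by deleting pieces that
contain their parts in this ball. The resulting link lies outside the
ball, so it is the same trivial link of four components for $K$ as for
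$R$. Hence $K$ is a ribbon knot.

By Lemma~\ref{lem:pigeon} and Proposition~\ref{prop:key}, one member of
every $(1,1)$-solution for $K$ fails to be an $(m.5)$-solution. So $K$
is not doubly $(m.5)$-solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The link $\eta=L_\alpha(k)\cup L_\beta(\ell)$ is trivial, since the two
balls are disjoint. Take an even $s$ greater than $c(R,k)$ and
$c(R,\ell)$, and put $K=R(J_s,\eta)$. Again $K$ is algebraically doubly
slice. The components of $L_\beta(\ell)$ are null-homotopic in
$U_\beta$, so every component of $\eta$ lies in $\pi_1(U_\beta)^{(k)}$.
Similarly every component lies in $\pi_1(U_\alpha)^{(\ell)}$. By
Proposition~\ref{prop:plus}, $K$ is $(k,\ell)$-solvable.

Suppose that $K$ has an $(h,h')$-solution, with half-integers
$h,h'\ge1$. By Lemma~\ref{lem:pigeon} and Proposition~\ref{prop:key},
one of its members is not a $(k.5)$-solution and the other is not an
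$(\ell.5)$-solution. Therefore $h+h'\le k+\ell$, which excludes both
$(k.5,\ell)$ and $(k,\ell.5)$.
\end{proof}

\end{document}
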